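\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}

\title{Approximation and Estimation in Closed Shape-Constrained Models\\ without the Curse of Dimensionality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Like the Gaussian family, the log-concave class is stable under products, marginalization and conditioning. Unlike the Gaussian family, it cannot be estimated without a sample of size exponential in the dimension. We show that a nonparametric model can keep all of this stability at polynomial cost. Let $\M^\kappa$ be the smallest stable family containing every univariate density $e^{-\phi}$ for which $\phi''$ is $\kappa$-Lipschitz and takes values in $[1,\kappa]$. Its members are marginals of systems with arbitrarily many hidden variables, and the union of these families is dense in the log-concave class. We prove that one estimator has total variation risk at most $C\kappa d\,n^{-c/\kappa^3}$ over $\M^\kappa$ in dimension $d$, for all $\kappa$ at once. Thus the exponent of the rate is free of the dimension, and the number of hidden variables plays no role. A heavy-tailed counterpart gives nonparametric classes of $s$-concave densities that are stable under marginalization and conditioning and have a rate of the same form. The conditions on the generators matter: one density with an exponential tail generates a model of exponential sample complexity, and one density that is not log-concave generates a model that cannot be estimated at all.
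\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Call a probability density \emph{regular} if it is bounded, continuous and strictly positive. A \emph{closed model} is a sequence $\M=(\M_d)_{d\ge1}$, where $\M_d$ is a set of regular densities on $\R^d$, with the following properties.
\begin{enumerate}
\item[(C1)] If $f\in\M_d$ and $g\in\M_k$, then $f\otimes g\in\M_{d+k}$.
\item[(C2)] If $X$ has a density in $\M_d$ and $\alpha:\R^d\to\R^k$ is affine and surjective, then $\alpha(X)$ has a density in $\M_k$.
\item[(C3)] If $f\in\M_d$ and $\iota:\R^k\to\R^d$ is affine and injective, then $f\circ\iota$ is integrable and, once normalized, belongs to $\M_k$.
\end{enumerate}
These say that the model survives adding independent variables, marginalizing and conditioning. It is then also stable under convolution. The Gaussian densities form a closed model. By Pr\'ekopa (1973), so do the strictly positive log-concave densities, and this is a main reason why log-concavity is regarded as the natural nonparametric extension of normality; see Samworth (2018). The classes $\mathcal P_s$ of $s$-concave densities, for which $f^s$ is convex with $s<0$, allow heavy tails. They retain (C2) and (C3), up to a change of $s$ (Borell, 1975).

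The price of these extensions is the curse of dimensionality. Han and Wellner (2016, Section 5.3) asked which rates are attainable for these classes in higher dimensions, and by which estimators. For the log-concave class $\mathcal P_0$, lower bounds of Kim and Samworth (2016) were sharpened as follows. Write
\[
R_n(\mathcal F)=\inf_{\hat f_n}\sup_{f\in\mathcal F}\E_f\,\tv(\hat f_n,f)
\]
for the minimax total variation risk based on $n$ independent observations.

\begin{theorem}[Theorem 1, Kur, Dagan and Rakhlin, 2019]\label{thm:kdr}
There is an absolute constant $c>0$ such that $R_n(\mathcal P_0)\ge c\,n^{-2/(d+1)}$ on $\R^d$ for all $d\ge2$.
\end{theorem}

Their statement concerns squared Hellinger loss, which is at most $\tv$. So a fixed small error already requires exponentially many observations.

Several subclasses avoid this. Examples are log-concave independent component models (Samworth and Yuan, 2012), densities with homothetic level sets (Xu and Samworth, 2021), and graphical models with small cliques (Kubal, Campbell and Robeva, 2022). None of them is closed: a marginal of a member need not be a member. The obstacle is that (C1)--(C3) create hidden variables without limit, and integrating these out produces interactions of every order. It is therefore natural to ask whether any nonparametric closed model can be estimated from polynomially many observations.

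We answer this affirmatively. For $\kappa\ge2$, let $\G_\kappa$ be the set of univariate densities $e^{-\phi}$ with $\phi\in C^2$ and
\begin{equation}\label{eq:gen}
1\le\phi''\le\kappa,\qquad |\phi''(u)-\phi''(v)|\le\kappa|u-v|\quad(u,v\in\R).
\end{equation}
Let $\M^\kappa$ be the smallest closed model containing $\G_\kappa$. Our main result, Theorem \ref{thm:main}, gives
\begin{equation}\label{eq:main}
R_n(\M^\kappa_d)\le C\kappa d\,n^{-c/\kappa^3}
\end{equation}
with absolute constants $C,c>0$. Hence $(\kappa d/\epsilon)^{O(\kappa^3)}$ observations give error $\epsilon$. Every log-concave density is a limit of members of these models as $\kappa\to\infty$, and the estimator need not know $\kappa$. To our knowledge, no nonparametric closed model was previously known to have polynomial sample complexity.

The bound cannot come from counting parameters, since a member of $\M^\kappa_d$ is specified by arbitrarily many unknown functions and an arbitrarily large unknown matrix. The proof has three steps.
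\begin{enumerate}
\item We freeze the noise in a Langevin dynamics for the hidden variables. This writes the score of the observed variables, up to a small error, as an average of deterministic residual networks of unbounded width.
\item We prove an $\ell_2(L_4)$ inequality for the units of such a network. It shows that all but polynomially many units can be replaced by affine functions.
\item A second Langevin chain converts approximation of scores into a total variation covering.
\end{enumerate}

Several ideas are borrowed. Expressing the response of a convex Gibbs measure through its dynamics goes back to Helffer and Sj\"ostrand (1994). Approximating an average by a few of its terms is Maurey's method (Pisier, 1981; Barron, 1993). Mei and Wu (2023) approximate scores of graphical models by unrolling an inference algorithm, with networks whose size grows with the number of hidden variables. Vardi, Shamir and Srebro (2022) showed that smooth activations can give width-independent bounds for one hidden layer under spectral norm constraints; see also Magen and Shamir (2023). Comparing Langevin chains in relative entropy follows Dalalyan (2017). Closure under products, pinning and summation has a discrete analogue in the functional clones of Bulatov et al.\ (2013).

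Section \ref{sec:closed} describes the model generated by a family of univariate densities, and shows which generators rule out a bound like \eqref{eq:main}. Section \ref{sec:approx} contains the approximation theory. Section \ref{sec:est} gives the risk bounds, first for $\M^\kappa$ and then for its $s$-concave counterpart. Section \ref{sec:disc} lists open problems. Section \ref{sec:proofs} contains the proofs, and Section \ref{sec:app} the auxiliary results.

\subsection{Notation}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\|U\|_p=(\E|U|^p)^{1/p}$ for a random vector $U$. The order on symmetric matrices is $\preceq$, and $\alpha_\#\mu$ is the image of $\mu$ under $\alpha$. Densities are identified with their laws, $\tv(f,g)=\frac12\int|f-g|$, and $\tv(f,\mathcal F)=\inf_{g\in\mathcal F}\tv(f,g)$. The letters $C,c$ denote positive absolute constants that may change between occurrences, and $C_\nu$ may depend on $\nu$. Throughout, $\kappa\ge2$, $L=4\kappa^2$ and $\Lambda=4\kappa^{3/2}$.

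\section{Theoretical properties of closed models}\label{sec:closed}

\subsection{Representation by hidden variables}

For a family $\G$ of regular univariate densities, let $\M(\G)_d$ consist of all densities
\begin{equation}\label{eq:rep}
f(x)\propto\int_{\R^m}\prod_{i=1}^N g_i\big(\ell_i(x,y)\big)\,dy,\qquad x\in\R^d.
\end{equation}
Here $m\ge0$ and $N\ge1$ are arbitrary, $g_i\in\G$, and $\ell=(\ell_1,\dots,\ell_N):\R^{d+m}\to\R^N$ is affine and injective.

\begin{lemma}\label{lem:rep}
$\M(\G)$ is the smallest closed model containing $\G$.
\end{lemma}

In particular $\M^\kappa=\M(\G_\kappa)$. Rescaling a generator does not change the model, so the constant $1$ in \eqref{eq:gen} is only a normalization.

\begin{example}
The following laws belong to $\M^\kappa$, with no restriction on the size of the underlying system.
\begin{enumerate}
\item The law of $\sum_{i\le N}a_i\xi_i$, where the $a_i$ span $\R^d$ and the $\xi_i$ are independent with densities in $\G_\kappa$. This is overcomplete independent component analysis with any number of sources.
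\item The law of any $d$ linearly independent linear functionals of a gradient field with density proportional to $\exp\{-\sum_{uv}\phi_{uv}(z_u-z_v)\}$. The sum runs over the edges of any finite connected graph, one vertex is pinned at zero, and each $\phi_{uv}$ satisfies \eqref{eq:gen}.
\item Any marginal posterior in a linear model whose coefficients and errors are independent with densities in $\G_\kappa$.
\end{enumerate}
\end{example}

\begin{lemma}\label{lem:normal}
Let $f=e^{-V}\in\M_d^\kappa$. There are a subspace $H\subset\R^N$, an injective $N\times d$ matrix $A$ with range orthogonal to $H$, and a function $\Phi(z)=\sum_i\phi_i(z_i)$ with each $\phi_i$ satisfying \eqref{eq:gen}, such that
\begin{equation}\label{eq:normal}
f(x)\propto\int_H e^{-\Phi(Ax+y)}\,dy.
\end{equation}
Moreover $A^TA\preceq\nabla^2V\preceq\kappa A^TA$ and $(\kappa A^TA)^{-1}\preceq\Cov(f)\preceq(A^TA)^{-1}$.
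\end{lemma}

\subsection{Generators that prevent efficient estimation}

The first result shows that every estimable closed model is log-concave.

\begin{theorem}\label{thm:all}
Suppose a closed model $\M$ contains a density that is not log-concave. Then for every $d$, the set $\M_d$ is dense in total variation among all densities on $\R^d$, and $R_n(\M_d)=1$ for all $n$.
\end{theorem}

This applies to any closed model containing a Student $t$ density. An estimable heavy-tailed model must therefore give up one of (C1)--(C3). Within the log-concave class, one exponential tail is enough to restore the curse of dimensionality.

\begin{theorem}\label{thm:exp}
Suppose a closed model $\M$ contains a univariate density $g$ such that $e^{\beta u}g(u)$ has a limit in $(0,\infty)$ as $u\to+\infty$, for some $\beta>0$. Then the total variation closure of $\M_d$ contains every log-concave density on $\R^d$. Hence $R_n(\M_d)\ge c\,n^{-2/(d+1)}$ for $d\ge2$.
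\end{theorem}

The logistic, Laplace and Gumbel densities all satisfy the hypothesis.

\begin{corollary}\label{cor:dense}
The union $\bigcup_\kappa\M_d^\kappa$ is dense in total variation in the log-concave densities on $\R^d$.
\end{corollary}

\section{Approximation independent of the number of hidden variables}\label{sec:approx}

Let $\mathcal N_d$ be the set of $f\in\M_d^\kappa$ whose mean has norm at most $1$ and whose covariance lies between $(4\kappa)^{-1}I$ and $\kappa^{-1}I$. Every member of $\M_d^\kappa$ is an affine image of a member of $\mathcal N_d$. For $f=e^{-V}\in\mathcal N_d$, Lemma \ref{lem:normal} gives $I\preceq A^TA\preceq4\kappa I$. Since $\int\nabla V\,f=0$ and $\int|x|^2f\le2d$, it follows that
\begin{equation}\label{eq:norm}
\|A\|\le2\sqrt\kappa,\qquad I\preceq\nabla^2V\preceq LI,\qquad|\nabla V(0)|\le L\sqrt{2d}.
\end{equation}
In this section we fix such an $f$ and write $P$ for the orthogonal projection onto $H$.

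\subsection{The score as an average of residual networks}

Call $\sigma:\R^N\to\R^N$ \emph{admissible} if $\sigma(z)=(\sigma_i(z_i))_{i\le N}$, where $\sigma_i(0)=0$, $1\le\sigma_i'\le\kappa$, and $\sigma_i'$ is $\kappa$-Lipschitz. Given $0<h\le1/\kappa$, an integer $K\ge1$, and admissible maps $\sigma_0,\dots,\sigma_K$, define
\begin{equation}\label{eq:net}
z_0(x)=Ax,\qquad z_{k+1}(x)=z_k(x)-hP\sigma_k(z_k(x)),\qquad F(x)=A^T\sigma_K(z_K(x)).
\end{equation}
The coordinates of $\sigma_k$ and $z_k$ are written $\sigma_{k,i}$ and $z_{k,i}$.

\begin{proposition}\label{prop:random}
For every such $h$ and $K$ there are random admissible maps $\sigma_0,\dots,\sigma_K$ for which
\[
\big|\nabla V(x)-\nabla V(0)-\E F(x)\big|\le8\kappa^5(e^{-Kh}+h)|x|\qquad\text{for all }x\in\R^d.
\]
\end{proposition}

\subsection{Reduction of the width}

We say that a random vector $X$ in $\R^d$ satisfies (P) if it has moments of all orders and
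\[
\Var u(X)\le2\,\E|\nabla u(X)|^2
\]
for every $C^1$ function $u$ whose gradient has polynomial growth. The key estimate is the following.

\begin{proposition}\label{prop:key}
Let $\sigma_0,\dots,\sigma_K$ be deterministic and admissible, and let $X$ satisfy (P). Then for all $k\le K$,
\[
\sum_{i=1}^N\big\|z_{k,i}(X)-\E z_{k,i}(X)\big\|_4^2\le a^2,\qquad a:=3\Lambda\sqrt d\,\exp(3\Lambda\kappa Kh).
\]
\end{proposition}

\begin{remark}
With $\|\cdot\|_2$ in place of $\|\cdot\|_4$, such a bound is immediate from (P). It would not suffice, because it allows a vast number of units, each of which is strongly nonlinear on its own rare event. The fourth moments exclude this. The factor $\exp(3\Lambda\kappa Kh)$ is only polynomial, since Proposition \ref{prop:random} lets us take $Kh$ logarithmic in the accuracy.
\end{remark}

For an integer $W\ge\max(d,2)$, let $\mathcal R_d(W)$ be the set of maps $\psi:\R^d\to\R^d$ computed as follows. There are at most $W$ gates. Each gate is the positive part of an affine function of $x$ and of the earlier gates. Each coordinate of $\psi$ is an affine function of $x$ and the gates. All coefficients are at most $W$ in absolute value.

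\begin{theorem}\label{thm:score}
Let $f=e^{-V}\in\mathcal N_d$, and let $X$ satisfy (P) with $\|X\|_2\le B$, where $B\ge1$. For $0<\delta\le1/2$ there is $\psi\in\mathcal R_d(W)$, with $W=\lceil(\kappa dB/\delta)^{C\kappa^3}\rceil$, such that $\|\nabla V(X)-\psi(X)\|_2\le\delta$.
\end{theorem}

\subsection{Metric entropy}

\begin{theorem}\label{thm:entropy}
For $0<\epsilon\le1/2$ there is a finite set $\mathcal Q$ of densities on $\R^d$ such that
\[
\log(2|\mathcal Q|)\le(\kappa d/\epsilon)^{C\kappa^3}\qquad\text{and}\qquad\sup_{f\in\mathcal N_d}\tv(f,\mathcal Q)\le\epsilon.
\]
\end{theorem}

\section{Rates of convergence}\label{sec:est}

\subsection{The log-concave case}

\begin{theorem}\label{thm:main}
For all $n,d\ge1$ there is an estimator $\hat f_n$ such that every log-concave density $f$ on $\R^d$ satisfies
\[
\E_f\,\tv(\hat f_n,f)\le C\inf_{\kappa\ge2}\Big\{\tv(f,\M^\kappa_d)+\kappa d\,n^{-c/\kappa^3}\Big\}.
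\]
In particular, \eqref{eq:main} holds.
\end{theorem}

By Corollary \ref{cor:dense}, the estimator is consistent at every log-concave density.

\subsection{The $s$-concave case}

To allow heavy tails we give up (C1) and keep the other two properties. For $\nu\ge1$, let $\mathcal T^\kappa_{d,\nu}$ be the set of densities
\begin{equation}\label{eq:T}
f(x)\propto\int_\R|t|^{d+\nu-1}g(tx,t)\,dt,\qquad g\in\M^\kappa_{d+1}\text{ even}.
\end{equation}
This is the density of $Y/T$ when $(Y,T)$ has density proportional to $|t|^{\nu-1}g(y,t)$. Gaussian $g$ gives all multivariate $t$ densities with $\nu$ degrees of freedom. More generally, the class contains the law of $Y/\chi_\nu$ for every $Y$ with an even density in $\M_d^\kappa$, where $\chi_\nu$ is an independent chi variable.

\begin{theorem}\label{thm:heavy}
Let $\nu\ge1$.
\begin{enumerate}
\item Every member of $\mathcal T^\kappa_{d,\nu}$ is $s$-concave with $s=-1/(d+\nu)$.
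\item Its images under surjective affine maps onto $\R^k$ belong to $\mathcal T^\kappa_{k,\nu}$. Its normalized restrictions to $k$-dimensional affine subspaces belong to $\mathcal T^\kappa_{k,\nu+d-k}$.
\item $R_n(\mathcal T^\kappa_{d,\nu})\le C_\nu\,\kappa d\,n^{-c/\kappa^3}$, where $c$ is an absolute constant.
\end{enumerate}
\end{theorem}

Thus, in this model, the weight of the tails enters our bound only through the constant.

\section{Discussion}\label{sec:disc}

\subsection{Computation}

Our estimators search over the set $\mathcal Q$ of Theorem \ref{thm:entropy}, which is exponentially large. We make no claim about running time. We also do not know whether maximum likelihood, or a R\'enyi divergence criterion as in Han and Wellner (2016), attains a polynomial bound over these models.

\subsection{The exponent}

The power $\kappa^3$ has not been optimized. Theorem \ref{thm:kdr} and Corollary \ref{cor:dense} show that no polynomial bound holds uniformly in $\kappa$. They leave open whether the dependence on $\kappa$ could be moved from the exponent into the constant.

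\subsection{Other generators}

Theorems \ref{thm:all}, \ref{thm:exp} and \ref{thm:main} exhibit three regimes: impossible, exponential and polynomial. They are not a complete classification. For example, they do not cover the generator proportional to $e^{-u^4}$, or generators with bounded but discontinuous $\phi''$.

\section{Proofs}\label{sec:proofs}

\subsection{Proofs for Section \ref{sec:closed}}

\begin{proof}[Proof of Lemma \ref{lem:rep}]
Some $d+m$ of the $\ell_i$ have linearly independent linear parts, and the remaining factors in \eqref{eq:rep} are bounded. So the integrand is integrable on $\R^{d+m}$. Similarly, some $m$ of the $\ell_i$ are linearly independent as functions of $y$. Using them as integration variables writes $f(x)$ as the integral of a bounded, continuous, positive function of $(x,u)$ against a fixed probability density in $u$. Hence $f$ is regular.

The form \eqref{eq:rep} is preserved by products, by injective affine substitutions for $x$, and by integrating out coordinates of $x$. A surjective affine map is an invertible one followed by a coordinate projection. So $\M(\G)$ is closed. Conversely, \eqref{eq:rep} is obtained from $g_1,\dots,g_N$ by applying (C1), (C3) and (C2) in this order.
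\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:normal}]
Write $\ell(x,y)=A_0x+A_1y+b$, and absorb $b$ into the $\phi_i$. Let $H$ be the range of $A_1$, let $P$ be the orthogonal projection onto $H$, and put $A=(I-P)A_0$. Then $A$ is injective, and translating the integration variable by $PA_0x$ gives \eqref{eq:normal}.

The function $\Phi(z)-|z|^2/2$ is convex, and $|Ax+y|^2=|Ax|^2+|y|^2$ for $y\in H$. By Pr\'ekopa's theorem, $V(x)-|Ax|^2/2$ is convex. Let $\mu_x$ be the law on $H$ with density proportional to $e^{-\Phi(Ax+y)}$. Differentiation under the integral gives
\begin{equation}\label{eq:score}
\nabla V(x)=\int A^T\nabla\Phi(Ax+y)\,\mu_x(dy)
\end{equation}
and $\nabla^2V=A^T\{\E_{\mu_x}\nabla^2\Phi-\Cov_{\mu_x}(\nabla\Phi)\}A\preceq\kappa A^TA$. The upper bound on $\Cov(f)$ is the inequality of Brascamp and Lieb (1976). The lower bound is the Cram\'er--Rao inequality $\Cov(f)\succeq(\E_f\nabla^2V)^{-1}$.
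\end{proof}

For any estimator, the risk $\E_f\tv(\hat f_n,f)$ is $(n+1)$-Lipschitz in $f$ with respect to $\tv$. So a class and its total variation closure have the same minimax risk. We use this in the next two proofs.

\begin{proof}[Proof of Theorem \ref{thm:all}]
By restricting to a line we find $g\in\M_1$ that is not log-concave. Put $g_\sigma=\sigma^{-1}g(\cdot/\sigma)$. Since $g*g_\sigma\to g$ pointwise as $\sigma\to0$, some $g*g_\sigma\in\M_1$ is not log-concave. It vanishes at infinity, being a convolution of two $L_2$ functions. So we may assume that $g$ itself vanishes at infinity.

Let $\overline\M_d$ be the weak closure of $\M_d$ among all probability measures. These closures are stable under products. They are also stable under all affine maps, since adding a small multiple of independent noise with density $g^{\otimes k}$ makes any affine map into $\R^k$ surjective.

Call a bounded, continuous, positive function $w$ on $\R$ a \emph{weight} if every $\overline\M_d$ is stable under reweighting by $w\circ\ell$, for every affine $\ell:\R^d\to\R$. Each $w\in\M_1$ is a weight: restrict $f\otimes w$ to the graph of $\ell$, and note that this reweighting is weakly continuous. A positive continuous function that is a bounded pointwise limit of weights is again a weight.

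As $g$ is continuous and not log-concave, there are $b,\delta$ with $g(b+\delta)g(b-\delta)>g(b)^2$. The even function $p(x)=g(b+x)g(b-x)$ therefore attains its maximum on a compact set not containing $0$. The normalized powers $p^m$ lie in $\M_1$ and concentrate on this set as $m\to\infty$. So $\overline\M_1$ contains a symmetric law $\mu$ whose support is compact and avoids $0$.

By the central limit theorem, $\overline\M_1$ contains the standard Gaussian density $\gamma$. If $f_j\in\M_1$ converge weakly to $\gamma$, then $f_j*g_\sigma\to\gamma*g_\sigma$ boundedly and pointwise. Letting $\sigma\to0$ next shows that $\gamma$ is a weight.

Reweighting $\mu$ by $e^{-\lambda x^2}$ and letting $\lambda\to\infty$ gives a symmetric two-point law. Hence $\overline\M_k$ contains the uniform law on $\{0,1\}^k$. Reweighting this by $e^{-\lambda(\sum_ix_i-1)^2}$ gives, in the limit, the uniform law on the basis vectors $e_1,\dots,e_k$. Reweighting further by $\prod_ie^{-(x_i-c_i)^2}$ gives $e_i$ a mass proportional to $e^{2c_i}$. Affine images now yield every finitely supported law, so $\overline\M_d$ contains every law.

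Given a density $f$, take $f_j\in\M_d$ converging weakly to $f$. Then $f_j*g_\sigma^{\otimes d}\in\M_d$ converges pointwise to $f*g_\sigma^{\otimes d}$, and hence in $L_1$ by Scheff\'e's lemma. The latter tends to $f$ in $L_1$ as $\sigma\to0$. This proves that $\M_d$ is dense.

Finally, arrange $k^2$ disjoint unit cubes in $k$ groups of $k$. Choose one cube from each group, independently and uniformly, and let $f$ be uniform on their union. The sample reveals the choice in at most $n$ groups, and the other choices remain uniform. So $\E\int\min(\hat f_n,f)\le(n+1)/k$ for every estimator. Let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
We have $g(u)\le C_ge^{-\beta u_+}$ for some constant $C_g$. For $\lambda\ge1$, the function
\[
w_\lambda(u)=e^{\beta\lambda}g(\lambda u)\,g(\lambda(1-u))
\]
is at most $C_g^2\exp\{-\beta\operatorname{dist}(u,[0,1])\}$. As $\lambda\to\infty$, it converges almost everywhere to a positive multiple of $\mathbf 1_{[0,1]}$. A polytope with nonempty interior is a finite intersection of slabs $\{0\le\ell_i\le1\}$, with $\ell$ injective. By Lemma \ref{lem:rep} and dominated convergence applied to $\prod_iw_\lambda(\ell_i)$, its uniform density lies in the total variation closure of $\M$. The same then holds for uniform densities on convex bodies, and for their marginals.

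Let $e^{-V}$ be a log-concave density. For large $m$, the set $\{(x,y)\in\R^{d+m}:|y|\le1-V(x)/m\}$ is bounded and convex with nonempty interior. Its marginal is proportional to $(1-V/m)_+^m$, which is at most $e^{-V}$ and converges to it. This proves the first claim, and Theorem \ref{thm:kdr} gives the second.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dense}]
Let $g$ be the logistic density. For each $\theta>0$, the density proportional to $g(u)e^{-\theta u^2}$ lies, after rescaling, in some $\G_\kappa$. Letting $\theta\to0$ in \eqref{eq:rep} shows that every member of $\M(\{g\})_d$ is a total variation limit of members of $\bigcup_\kappa\M_d^\kappa$. Apply Theorem \ref{thm:exp} to $\M(\{g\})$.
\end{proof}

\subsection{Proofs for Section \ref{sec:approx}}

Suppose $\sigma$ acts coordinatewise with slopes in $[1,\kappa]$. Then $\sigma(u)-\sigma(v)=D(u-v)$ for a diagonal matrix $D$ with entries in $[1,\kappa]$. We use this repeatedly, together with the next lemma.

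\begin{lemma}\label{lem:stab}
Let $h\le1/\kappa$, and let $D_0,D_1,\dots$ be diagonal with entries in $[1,\kappa]$.
\begin{enumerate}
\item $I-hPD_k$ maps $H$ into $H$, with norm at most $1-h$ there.
\item If $w_0=0$ and $w_{k+1}=(I-hPD_k)w_k+hP\xi_k$, then $|w_k|\le\sum_{l<k}h(1-h)^{k-1-l}|\xi_l|$. The coefficients in this sum add up to at most $1$.
\item $\|(I-hPD_{k-1})\cdots(I-hPD_0)A\|\le\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $H$, the map in (1) equals $I-hPD_kP$, which is symmetric with eigenvalues in $[0,1-h]$. This gives (1) and (2). For (3), apply the product to a vector $v$ and write the result as $Av+w_k$. Then (2) holds with $\xi_k=-D_kAv$, so $|Av+w_k|\le(1+\kappa)|Av|\le\Lambda|v|$.
\end{proof}

In particular, the network \eqref{eq:net} satisfies $z_k(0)=0$, and its Jacobians have norm at most $\Lambda$. Hence
\begin{equation}\label{eq:size}
|z_k(x)|\le\Lambda|x|,\qquad|F(x)|\le8\kappa^3|x|.
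\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:random}]
Let $(\mathsf B_t)$ be a Brownian motion in $H$, and let $Y_0\sim\mu_0$ be independent of it. For every $x$, solve
\[
dY^x_t=-P\nabla\Phi(Ax+Y^x_t)\,dt+\sqrt2\,d\mathsf B_t,\qquad Y_0^x=Y_0.
\]
This diffusion has invariant law $\mu_x$. By strong convexity, it contracts the Wasserstein distance $W_2$ by the factor $e^{-t}$. Put
\[
\tau_t(u)=\nabla\Phi(Y_t^0+u)-\nabla\Phi(Y_t^0),\qquad w_t=Y_t^x-Y_t^0,\qquad\Delta_t=Ax+w_t.
\]
Each $\tau_t$ is admissible and does not depend on $x$. The noise cancels in the difference, so
\[
\dot\Delta_t=-P\tau_t(\Delta_t),\qquad\Delta_0=Ax.
\]
Thus $\frac12\frac d{dt}|w_t|^2\le-|w_t|^2+\kappa|w_t||Ax|$, which gives $|w_t|\le\kappa|Ax|$. Consequently $|\Delta_t|\le\Lambda|x|$ and $|\dot\Delta_t|\le\kappa\Lambda|x|$.

Since $Y_t^0\sim\mu_0$ for all $t$, letting $t\to\infty$ shows that $W_2(\mu_0,\mu_x)\le\kappa|Ax|$. So at time $T=Kh$, the law of $Y_T^x$ is within $e^{-T}\kappa|Ax|$ of $\mu_x$ in $W_2$. By \eqref{eq:score} and \eqref{eq:norm},
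\begin{equation}\label{eq:cont}
\big|\nabla V(x)-\nabla V(0)-\E A^T\tau_T(\Delta_T)\big|\le4\kappa^3e^{-T}|x|.
\end{equation}

Now define $\sigma_k=h^{-1}\int_{kh}^{(k+1)h}\tau_t\,dt$ for $k<K$, and $\sigma_K=\tau_T$. These maps are admissible, and
\[
\Delta_{(k+1)h}=\Delta_{kh}-hP\sigma_k(\Delta_{kh})-hP\xi_k,\qquad
\xi_k=\frac1h\int_{kh}^{(k+1)h}\{\tau_t(\Delta_t)-\tau_t(\Delta_{kh})\}\,dt.
\]
We have $|\xi_k|\le h\kappa^2\Lambda|x|$. Lemma \ref{lem:stab}(2), applied to $\Delta_{kh}-z_k(x)$, gives $|\Delta_T-z_K(x)|\le h\kappa^2\Lambda|x|$. Hence $|A^T\tau_T(\Delta_T)-F(x)|\le8\kappa^5h|x|$. Combine this with \eqref{eq:cont}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $u$ be $C^1$ and Lipschitz with $\E u(X)=0$. Put $p=\|u(X)\|_4$ and $r=\|\nabla u(X)\|_4$. Applying (P) to $u^2$ and to $u$ gives
\[
p^4=\Var u^2(X)+\big(\E u^2(X)\big)^2\le8p^2r^2+4r^4.
\]
Therefore
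\begin{equation}\label{eq:L4}
\|u(X)\|_4\le3\|\nabla u(X)\|_4.
\end{equation}

Set
\[
m_k=\E z_k(X),\qquad u_k=z_k(X)-m_k,\qquad s_{k,i}=\|u_{k,i}\|_4,\qquad a_k=\Big(\sum_is_{k,i}^2\Big)^{1/2}.
\]
Let $J_k$ be the Jacobian of $z_k$ at $X$, so that $\|J_k\|\le\Lambda$. Split the Jacobian of $\sigma_k$ at $z_k(X)$ as $\bar D_k+R_k$, where $\bar D_k$ is its Jacobian at $m_k$. Both matrices are diagonal, $\bar D_k$ is deterministic, and $|(R_k)_{jj}|\le\kappa|u_{k,j}|$. Iterating $J_{k+1}=(I-hP\bar D_k)J_k-hPR_kJ_k$ gives
\begin{equation}\label{eq:duhamel}
J_k=\bar J_k-h\sum_{l<k}G_{kl}R_lJ_l,
\end{equation}
where
\[
\bar J_k=(I-hP\bar D_{k-1})\cdots(I-hP\bar D_0)A,\qquad
G_{kl}=(I-hP\bar D_{k-1})\cdots(I-hP\bar D_{l+1})P.
\]
These matrices are deterministic. By Lemma \ref{lem:stab}, $\|\bar J_k\|\le\Lambda$ and $\|G_{kl}\|\le1$.

The $i$th row of $G_{kl}R_lJ_l$ has norm at most
\[
\Lambda\,|e_i^TG_{kl}R_l|\le\Lambda\kappa\Big(\sum_j(G_{kl})_{ij}^2\,u_{l,j}^2\Big)^{1/2}.
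\]
By the triangle inequality in $L_2$, the $L_4$ norm of the right side is at most $\Lambda\kappa(\sum_j(G_{kl})_{ij}^2s_{l,j}^2)^{1/2}$. The $i$th row of $J_k$ is $\nabla z_{k,i}(X)$. So \eqref{eq:L4} and \eqref{eq:duhamel} yield
\[
s_{k,i}\le3|e_i^T\bar J_k|+3\Lambda\kappa h\sum_{l<k}\Big(\sum_j(G_{kl})_{ij}^2\,s_{l,j}^2\Big)^{1/2}.
\]
Take the Euclidean norm over $i$. The matrix $\bar J_k$ has $d$ columns, each of norm at most $\Lambda$, and every column of $G_{kl}$ has norm at most $1$. Hence
\[
a_k\le3\Lambda\sqrt d+3\Lambda\kappa h\sum_{l<k}a_l.
\]
By induction, $a_k\le3\Lambda\sqrt d\,(1+3\Lambda\kappa h)^k\le a$.
\end{proof}

\begin{lemma}\label{lem:prune}
In the setting of Proposition \ref{prop:key}, suppose $\|X\|_2\le B$ with $B\ge1$. For every integer $q\ge1$ there is $\hat F\in\mathcal R_d(W)$, with $W=\lceil(\kappa dqKB)^C\rceil$, such that
\[
\|\hat F(X)-F(X)\|_2\le12\kappa^{5/2}a^2/q.
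\]
\end{lemma}

\begin{proof}
We keep the notation of the previous proof. Let $S_k$ index the $q^2$ largest of the numbers $s_{k,i}$, or all of them if $N\le q^2$. For $i\notin S_k$ we have $s_{k,i}^2\le a^2/q^2$, so
\begin{equation}\label{eq:tail}
\sum_{i\notin S_k}s_{k,i}^4\le a^4/q^2.
\end{equation}

\emph{New activations.} For $i\notin S_k$, let $\hat\sigma_{k,i}$ be the tangent line to $\sigma_{k,i}$ at $m_{k,i}$. The error at $m_{k,i}+u$ is at most $\kappa u^2/2$.

For $i\in S_k$, let $\hat\sigma_{k,i}$ interpolate $\sigma_{k,i}$ linearly at the knots $m_{k,i}+j/q$, $|j|\le q^2$. Beyond the extreme knots, continue it with slope $(\bar D_k)_{ii}$. The error at $m_{k,i}+u$ is at most $\kappa/q^2$ if $|u|\le q$, and at most $\kappa|u|\le\kappa u^2/q$ otherwise.

All slopes of $\hat\sigma_k$ lie in $[1,\kappa]$. Using \eqref{eq:tail}, $\sum_is_{k,i}^4\le a^4$ and $a\ge1$, we get
\begin{equation}\label{eq:local}
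\big\|(\sigma_k-\hat\sigma_k)(z_k(X))\big\|_2\le\frac{\kappa a^2}{2q}+\frac{\kappa(1+a^2)}q\le\frac{3\kappa a^2}q.
\end{equation}

\emph{Propagation of the error.} Define $\hat z_k$ and $\hat F$ by \eqref{eq:net} with $\hat\sigma_k$ in place of $\sigma_k$. The difference $\hat z_k-z_k$ obeys the recursion of Lemma \ref{lem:stab}(2) with $\xi_k=(\sigma_k-\hat\sigma_k)(z_k)$. By \eqref{eq:local}, $\|\hat z_K(X)-z_K(X)\|_2\le3\kappa a^2/q$. Therefore
\[
\|\hat F(X)-F(X)\|_2\le2\sqrt\kappa\,(\kappa+1)\,\frac{3\kappa a^2}q\le\frac{12\kappa^{5/2}a^2}q.
\]

\emph{Size of the network.} Write $\hat\sigma_k(z)=\bar D_kz+b_k+\rho_k(z-m_k)$, where $b_k=\sigma_k(m_k)-\bar D_km_k$. By \eqref{eq:size}, $|m_k|\le\Lambda B$ and $|b_k|\le\kappa\Lambda B$. For $i\notin S_k$ the function $\rho_{k,i}$ vanishes. For $i\in S_k$,
\[
\rho_{k,i}(u)=\rho_{k,i}(-q)+\sum_{|j|\le q^2}c_{kij}\,(u-j/q)_+,\qquad|\rho_{k,i}(-q)|\le\kappa q,\quad|c_{kij}|\le2\kappa.
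\]
Unrolling the recursion gives
\[
\hat z_k(x)=\bar J_kx-h\sum_{l<k}G_{kl}\big\{b_l+\rho_l(\hat z_l(x)-m_l)\big\}.
\]
Take as gates the quantities $(\hat z_{k,i}(x)-m_{k,i}-j/q)_+$ for $k\le K$, $i\in S_k$ and $|j|\le q^2$. There are at most $(K+1)q^2(2q^2+1)$ of them. The last display shows that the argument of each gate is affine in $x$ and the gates of earlier layers, and that $\hat F$ is affine in $x$ and the gates. Since $\|\bar J_k\|\le\Lambda$, $\|G_{kl}\|\le1$ and $\|A\|\le2\sqrt\kappa$, all coefficients are at most $(\kappa qKB)^C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:score}]
Take $1/h=\lceil64\kappa^5B/\delta\rceil$ and $K=h^{-1}\lceil\log(1/h)\rceil$. By Proposition \ref{prop:random}, $\nabla V-\nabla V(0)$ is within $\delta/4$ of the mean of the random map $F$, in $L_2$ of the law of $X$.

By \eqref{eq:size}, the average of $M$ independent copies of $F$ has mean squared distance at most $(8\kappa^3B)^2/M$ from this mean, in the same space. With $M=\lceil(32\kappa^3B/\delta)^2\rceil$, we can therefore fix realizations $F_1,\dots,F_M$ whose average is within $\delta/4$ of the mean.

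Apply Lemma \ref{lem:prune} to each $F_j$ with $q=\lceil24\kappa^{5/2}a^2/\delta\rceil$, and put $\psi=\nabla V(0)+M^{-1}\sum_j\hat F_j$. The total error is at most $\delta$. Since $Kh\le C\log(\kappa B/\delta)$, we have $a\le\sqrt d\,(\kappa B/\delta)^{C\kappa^3}$. Together with \eqref{eq:norm}, this gives the stated bound on $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
Put
\[
\eta=\frac{\epsilon^2}{32dL^2},\qquad r=\Big\lceil\frac1\eta\log\frac{12L^2d}{\epsilon^2}\Big\rceil.
\]
For $f=e^{-V}\in\mathcal N_d$, consider the chain
\[
X_{j+1}=X_j-\eta\nabla V(X_j)+\sqrt{2\eta}\,\xi_j,
\]
where $X_0,\xi_0,\xi_1,\dots$ are independent standard Gaussian vectors. By the logarithmic Sobolev inequality for $f$ and \eqref{eq:norm}, the Kullback--Leibler divergence of the law of $X_0$ from $f$ is at most $\frac12\E|\nabla V(X_0)-X_0|^2\le3L^2d$. Lemma \ref{lem:ula} and Pinsker's inequality then show that the law of $X_r$ is within $\epsilon/2$ of $f$ in total variation.

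The map $x\mapsto x-\eta\nabla V(x)$ is $(1-\eta)$-Lipschitz. So the Poincar\'e constants $\pi_j$ of the $X_j$ satisfy $\pi_0=1$ and $\pi_{j+1}\le(1-\eta)^2\pi_j+2\eta$. Hence $\pi_j\le2$, and every $X_j$ satisfies (P). The minimizer $x_*$ of $V$ has $|x_*|\le L\sqrt{2d}$, and
\[
\E|X_{j+1}-x_*|^2\le(1-\eta)\,\E|X_j-x_*|^2+2\eta d.
\]
It follows that $\|X_j\|_2\le B:=4L\sqrt d$ for all $j$.

Let $\delta=\epsilon/\sqrt{2\eta r}$, and let $W$ be as in Theorem \ref{thm:score}. Let $\mathcal R'$ be the finite set of Lemma \ref{lem:round} with $\tau=\delta/(1+B)$. It does not depend on $f$. For each $j<r$ there is $\psi_j\in\mathcal R'$ with $\|\nabla V(X_j)-\psi_j(X_j)\|_2\le2\delta$.

Let $X_j'$ be the chain with the same initial law and with $\psi_j$ in place of $\nabla V$ at step $j$. By the chain rule, the divergence of the law of $(X_j)_{j\le r}$ from that of $(X'_j)_{j\le r}$ is
\[
\frac\eta4\sum_{j<r}\|\nabla V(X_j)-\psi_j(X_j)\|_2^2\le\eta r\delta^2=\frac{\epsilon^2}2.
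\]
So the laws of $X_r$ and $X'_r$ are within $\epsilon/2$ in total variation.

Let $\mathcal Q$ be the set of densities of $X'_r$, over all choices of $\psi_0,\dots,\psi_{r-1}\in\mathcal R'$. Then $\tv(f,\mathcal Q)\le\epsilon$ and $\log|\mathcal Q|\le r\log|\mathcal R'|$. The quantities $r$, $B$ and $1/\delta$ are at most $(\kappa d/\epsilon)^C$, and the bound on $|\mathcal Q|$ follows.
\end{proof}

\subsection{Proofs for Section \ref{sec:est}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $n\ge3$. Split the sample into three blocks of size $m=\lfloor n/3\rfloor$. We first build an estimator for a given $\kappa$. Let $C_1$ be the constant in Theorem \ref{thm:entropy}, and put
\[
\epsilon=\kappa d\,m^{-1/((C_1+2)\kappa^3)}.
\]
If $\epsilon>1/2$, any estimator satisfies the bound. Otherwise the set $\mathcal Q$ of Theorem \ref{thm:entropy} satisfies $\log(2|\mathcal Q|)\le m\epsilon^2$, and also $d^2\le m\epsilon^2$.

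Let $\bar X$ and $S$ be the mean and covariance of the first block, and put $\alpha(x)=(2\kappa S)^{-1/2}(x-\bar X)$. Apply $\alpha$ to the second block, select a density from $\mathcal Q$ by Lemma \ref{lem:select}, and map it back by $\alpha^{-1}$. Call the result $\hat f_\kappa$.

Choose $f'\in\M_d^\kappa$ with $\tv(f,f')\le\tv(f,\M_d^\kappa)+\epsilon$. We may assume that $\tv(f,f')\le c_0$, the constant of Lemma \ref{lem:moments}, since otherwise the bound is trivial. Whether $\alpha_\#f'\in\mathcal N_d$ does not depend on the choice of affine coordinates. So, for this question, we may take $f$ to have mean zero and identity covariance.

Lemma \ref{lem:moments}, applied to all one-dimensional marginals, shows that the mean of $f'$ has norm at most $0.1$ and that its covariance lies between $0.9I$ and $1.1I$. Log-concavity gives $\E_f|X|^4\le Cd^2$. By Chebyshev's inequality, with probability at least $1-Cd^2/m$,
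\[
|\bar X|\le0.1\qquad\text{and}\qquad\Big\|\frac1m\sum_{i\le m}X_iX_i^T-I\Big\|\le0.1.
\]
On this event $0.89I\preceq S\preceq1.1I$, and so $\alpha_\#f'\in\mathcal N_d$. Then $\tv(\alpha_\#f,\mathcal Q)\le\tv(f,f')+\epsilon$. Lemma \ref{lem:select} yields
\[
\E_f\,\tv(\hat f_\kappa,f)\le C\{\tv(f,\M_d^\kappa)+\epsilon\}.
\]

Finally, use the third block and Lemma \ref{lem:select} to select among $\hat f_2,\dots,\hat f_n$. This multiplies the best of their risks by $3$ and adds $C\sqrt{\log(2n)/m}$, which is absorbed in the bound. The models increase with $\kappa$, so rounding $\kappa$ up to an integer changes only the constants. For $\kappa>n$ the bound is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heavy}]
(1) Ball (1988, Theorem 5) proved that $z\mapsto(\int_0^\infty t^{p-1}g(tz)\,dt)^{-1/p}$ is a norm whenever $g$ is an even log-concave density and $p\ge1$. Take $p=d+\nu$ and $z=(x,1)$.

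(2) An affine map $\alpha(x)=Mx+b$ lifts to the linear map $\tilde\alpha(y,t)=(My+bt,t)$, which preserves $t$. If $\alpha$ is surjective, the image of $f$ has the form \eqref{eq:T} with $g$ replaced by $\tilde\alpha_\#g$ and the same $\nu$. If $\alpha$ is injective, $f\circ\alpha$ has that form with $g$ replaced by $g\circ\tilde\alpha$ and the same exponent $d+\nu$. Both new densities are even and lie in $\M^\kappa$.

(3) Let $g^*$ be the density proportional to $|t|^{\nu-1}g$, and let $\Psi(g)$ be the law of $Y/T$ under $g^*$. Let $\mathcal E\subset\mathcal N_{d+1}$ be the set of even members of $\M^\kappa_{d+1}$ with covariance $\kappa^{-1}I$. Using lifts and dilations, we see that every $f\in\mathcal T^\kappa_{d,\nu}$ is an invertible affine image of $\Psi(g)$ for some $g\in\mathcal E$.

Suppose the $t$-marginals of $g$ and $g'$ are log-concave and centered with variance $1/\kappa$. Moments of a univariate log-concave law are comparable to the corresponding powers of its standard deviation when it is centered. So the Cauchy--Schwarz inequality gives, for every Borel set $U$,
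\begin{equation}\label{eq:tilt}
g^*(U)\le C_\nu\,g(U)^{1/2},\qquad\tv(\Psi(g),\Psi(g'))\le C_\nu\,\tv(g,g')^{1/2}.
\end{equation}

Fix $0<\epsilon\le1/2$ and put $\delta=(\epsilon/(\kappa d))^2$. Let $\alpha_0$ be the affine map sending the first $d+1$ observations to $0,e_1,\dots,e_d$, and apply it to the remaining ones. Their law becomes $\alpha_\#\Psi(g)$, where $\alpha$ is the affine map sending $Y_i/T_i$, $0\le i\le d$, to the same points. Here the $Z_i=(Y_i,T_i)$ are independent with density $g^*$.

Under $g$, every unit linear functional has density at most $\sqrt\kappa$, and $\E|Z|^2\le d+1$. By \eqref{eq:tilt} and a union bound, with probability at least $1-C_\nu\epsilon$ we have, for all $i$,
\[
|Z_i|\le1/\delta,\qquad|T_i|\ge\delta,\qquad\operatorname{dist}\big(Z_i,\operatorname{span}\{Z_j:j<i\}\big)\ge\delta.
\]
The matrix with columns $Z_i/T_i$ then has columns of norm at most $\delta^{-2}$ and determinant at least $\delta^{2(d+1)}$ in absolute value. By Cramer's rule, $\tilde\alpha$ and its inverse have norm at most $\delta^{-Cd}$. Rounding coefficients therefore gives a fixed set $\mathcal A$ of invertible affine maps, with $\log|\mathcal A|\le Cd^3\log(1/\delta)$, such that on this event $\|\tilde\alpha^{-1}\tilde\alpha'-I\|\le\delta$ for some $\alpha'\in\mathcal A$.

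Write $\tilde\alpha^{-1}\tilde\alpha'=e^{E}$ with $\|E\|\le2\delta$. Transport along the flow $e^{uE}$ preserves $L_1$ norms. By \eqref{eq:norm} and evenness, $|\nabla\log g(z)|\le L|z|$. Hence
\[
\int\big|(e^E)_\#g-g\big|\le\int\big|\operatorname{div}(g(z)Ez)\big|\,dz\le C\kappa d\,\delta\le C\epsilon^2.
\]
As $e^E$ preserves $t$, \eqref{eq:tilt} gives $\tv(\alpha_\#\Psi(g),\alpha'_\#\Psi(g))\le C_\nu\epsilon$.

By Theorem \ref{thm:entropy}, $\mathcal E$ has a $2\epsilon^2$-net $\mathcal E'\subset\mathcal E$ with $\log|\mathcal E'|\le(\kappa d/\epsilon)^{C\kappa^3}$. By \eqref{eq:tilt} again, on the above event one of the laws $\alpha'_\#\Psi(g')$, with $\alpha'\in\mathcal A$ and $g'\in\mathcal E'$, is within $C_\nu\epsilon$ of $\alpha_\#\Psi(g)$. Select among these laws by Lemma \ref{lem:select}, and map the result back by $\alpha_0^{-1}$. The risk is at most $C_\nu\epsilon$ once $n\ge(\kappa d/\epsilon)^{C\kappa^3}$. Solving for $\epsilon$ proves (3).
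\end{proof}

\section{Appendix}\label{sec:app}

\subsection{Results from the literature}

\begin{lemma}[Theorem 1, Vempala and Wibisono, 2019]\label{lem:ula}
Let $f=e^{-V}$ be a density on $\R^d$ with $I\preceq\nabla^2V\preceq LI$, and let $0<\eta\le1/(4L^2)$. Let $p_j$ be the law of $X_j$ in the chain $X_{j+1}=X_j-\eta\nabla V(X_j)+\sqrt{2\eta}\,\xi_j$, with independent standard Gaussian $\xi_j$. Then
\[
\mathrm{KL}(p_j\,\|\,f)\le e^{-\eta j}\,\mathrm{KL}(p_0\,\|\,f)+8\eta dL^2.
\]
\end{lemma}

\begin{lemma}[Yatracos, 1985; Chapter 6, Devroye and Lugosi, 2001]\label{lem:select}
Let $\mathcal Q$ be a finite set of densities. Given $m$ observations from any density $f$, the minimum distance estimator $\hat q\in\mathcal Q$ satisfies
\[
\E\,\tv(\hat q,f)\le3\,\tv(f,\mathcal Q)+C\sqrt{\log(2|\mathcal Q|)/m}.
\]
\end{lemma}

\subsection{Auxiliary lemmas}

\begin{lemma}\label{lem:moments}
There is an absolute constant $c_0>0$ with the following property. If $p$ and $p'$ are log-concave densities on $\R$, $p$ has mean $0$ and variance $1$, and $\tv(p,p')\le c_0$, then the mean and variance of $p'$ are within $0.1$ of those of $p$.
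\end{lemma}

\begin{proof}
Otherwise there are counterexamples $p_j,p_j'$ with $\tv(p_j,p_j')\to0$. The $p_j$ are tight and bounded by $1$. So along a subsequence they converge weakly to a law with a density, and the $p_j'$ have the same limit. Weak convergence of log-concave densities to a density implies convergence of all moments (Cule and Samworth, 2010, Proposition 2; Han and Wellner, 2016, Theorem 3.6). This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:round}
For $0<\tau<1$ there is a finite set $\mathcal R'\subset\mathcal R_d(W)$ with
\[
\log|\mathcal R'|\le CW^2\{W\log W+\log(1/\tau)\}
\]
such that every $\psi\in\mathcal R_d(W)$ has some $\psi'\in\mathcal R'$ with $|\psi(x)-\psi'(x)|\le\tau(1+|x|)$ for all $x$.
\end{lemma}

\begin{proof}
Pad the network to exactly $W$ gates, and regard the outputs as stage $W+1$. There are at most $6W^2$ coefficients, and each affine function has at most $3W$ terms. By induction, the values at stage $j$ are at most $(3W^2)^j(1+|x|)$ in absolute value. Round every coefficient towards zero to a multiple of $\theta$. By a second induction, the values at stage $j$ change by at most $j\theta(3W^2)^j(1+|x|)$. Take $\theta=\tau W^{-CW}$ and count the rounded coefficient vectors.
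\end{proof}

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Ball, K. (1988). Logarithmically concave functions and sections of convex sets in $\R^n$. \emph{Studia Math.} 88, 69--84.

Barron, A. R. (1993). Universal approximation bounds for superpositions of a sigmoidal function. \emph{IEEE Trans. Inform. Theory} 39, 930--945.

Borell, C. (1975). Convex set functions in $d$-space. \emph{Period. Math. Hungar.} 6, 111--136.

Brascamp, H. J. and Lieb, E. H. (1976). On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.} 22, 366--389.

Bulatov, A. A., Dyer, M., Goldberg, L. A., Jerrum, M. and McQuillan, C. (2013). The expressibility of functions on the Boolean domain, with applications to counting CSPs. \emph{J. ACM} 60, Article 32.

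Cule, M. and Samworth, R. (2010). Theoretical properties of the log-concave maximum likelihood estimator of a multidimensional density. \emph{Electron. J. Stat.} 4, 254--270.

Dalalyan, A. S. (2017). Theoretical guarantees for approximate sampling from smooth and log-concave densities. \emph{J. R. Stat. Soc. Ser. B} 79, 651--676.

Devroye, L. and Lugosi, G. (2001). \emph{Combinatorial Methods in Density Estimation}. Springer, New York.

Han, Q. and Wellner, J. A. (2016). Approximation and estimation of $s$-concave densities via R\'enyi divergences. \emph{Ann. Statist.} 44, 1332--1359.

Helffer, B. and Sj\"ostrand, J. (1994). On the correlation for Kac-like models in the convex case. \emph{J. Stat. Phys.} 74, 349--409.

Kim, A. K. H. and Samworth, R. J. (2016). Global rates of convergence in log-concave density estimation. \emph{Ann. Statist.} 44, 2756--2779.

Kubal, K., Campbell, C. and Robeva, E. (2022). Log-concave density estimation in undirected graphical models. Preprint.

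Kur, G., Dagan, Y. and Rakhlin, A. (2019). Optimality of maximum likelihood for log-concave density estimation and bounded convex regression. arXiv:1903.05315.

Magen, R. and Shamir, O. (2023). Initialization-dependent sample complexity of linear predictors and neural networks. arXiv:2305.16475.

Mei, S. and Wu, Y. (2023). Deep networks as denoising algorithms: sample-efficient learning of diffusion models in high-dimensional graphical models. Preprint.

Pisier, G. (1981). Remarques sur un r\'esultat non publi\'e de B. Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle 1980--1981}, Exp. V.

Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34, 335--343.

Samworth, R. J. (2018). Recent progress in log-concave density estimation. \emph{Statist. Sci.} 33, 493--509.

Samworth, R. J. and Yuan, M. (2012). Independent component analysis via nonparametric maximum likelihood estimation. \emph{Ann. Statist.} 40, 2973--3002.

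Vardi, G., Shamir, O. and Srebro, N. (2022). The sample complexity of one-hidden-layer neural networks. arXiv:2202.06233.

Vempala, S. S. and Wibisono, A. (2019). Rapid convergence of the unadjusted Langevin algorithm: isoperimetry suffices. \emph{Adv. Neural Inf. Process. Syst.} 32.

Xu, M. and Samworth, R. J. (2021). High-dimensional nonparametric density estimation via symmetry and shape constraints. \emph{Ann. Statist.} 49, 650--672.

Yatracos, Y. G. (1985). Rates of convergence of minimum distance estimators and Kolmogorov's entropy. \emph{Ann. Statist.} 13, 768--774.

\endgroup
\end{document}
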